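\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumitem}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\title[Contactomorphisms of lens spaces]{Contactomorphisms of lens spaces:\\ an approach through two congruences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of a theorem of Sa\u glam: if $p$ is prime and
the standard contact lens spaces $L(p,q)$ and $L(p,q')$ are contactomorphic, then
$q\equiv (q')^{\pm1}$ modulo $p$. The lift of a contactomorphism to $S^3$ conjugates
the rotation with weights $(1,q)$ to a rotation with some weights $(a,b)$. Taking a
logarithm shows that $a+b\equiv\pm(1+q)$, and counting zeros shows that $ab\equiv q$.
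The theorem follows from these two congruences. The only tools are the simple
connectivity of $S^3$, transversality and the mapping degree.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
This note concerns the standard contact structures on 3-dimensional lens spaces and
the question of when two of them are isomorphic. On the unit sphere
$S^3\subset\mathbb{C}^2$ we have the contact form
$\alpha_0(z)[w]={\rm Im}\langle w,z\rangle_{\mathbb{C}}$. Its kernel $\xi_0$ at a
point $z$ is the complex line orthogonal to $z$, which is spanned by
\begin{equation}\label{s}
s(z)=(\overline{z}_2,-\overline{z}_1).
\end{equation}
We fix an integer $p\geq2$, put $\zeta=e^{2\pi i/p}$, and for integers $a,b$ we write
\begin{equation}\label{sigma}
\sigma_{a,b}(z_1,z_2)=(\zeta^az_1,\zeta^bz_2).
\end{equation}
If $q$ is coprime to $p$, then $\sigma:=\sigma_{1,q}$ generates a free
$\mathbb{Z}_p$-action on $S^3$, whose quotient is the lens space $L(p,q)$. The form
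$\alpha_0$ descends to the \emph{standard contact form} $\alpha$ on $L(p,q)$. We write
$\alpha'$ for the corresponding form on $L(p,q')$.

\begin{rmk}
(1) Throughout, $q$ and $q'$ are positive integers coprime to $p$, and $\equiv$ means
congruence modulo $p$.

(2) A contactomorphism is a diffeomorphism $\varphi$ with $\varphi^*\alpha'=f\alpha$
for a nowhere vanishing function $f$. We allow $f$ to have either sign.
\end{rmk}

Our aim is to prove the following statement by elementary means.
\begin{thm}\label{main}
If $(L(p,q),\ker\alpha)$ and $(L(p,q'),\ker\alpha')$ are contactomorphic, then
$$(q-q')(qq'-1)\equiv0.$$
In particular, if $p$ is prime, then $q\equiv(q')^{\pm1}$.
\end{thm}

For $p$ prime, $1<q,q'<p-1$ and $f>0$, this is the main theorem of \cite{Saglam}.
There it is proved by describing moduli spaces of holomorphic pairs of pants and
stretching the neck. We work instead with a lift $F:S^3\to S^3$ of the
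contactomorphism, which satisfies $F\circ\sigma=\sigma_{a,b}\circ F$ with
$(a,b)=(k,kq')$ for some $k$. Since $F$ has degree one, we get $ab\equiv q$. Since $F$
preserves $\xi_0$, we get $a+b\equiv\pm(1+q)$. It then remains to eliminate $k$.

The classification of lens spaces goes back to Reidemeister \cite{Reidemeister}, whose
proof rests on the invariance of torsion and on an arithmetic analysis of its values,
see \cite{Cohen}. Later proofs use the uniqueness of Heegaard tori \cite{Bonahon} or
symmetries of links \cite{PY}. As noted in \cite{Saglam}, the oriented classification
implies Theorem \ref{main}. We make no use of it. In the other direction,
\cite{Saglam} combines the theorem with Honda's work \cite{Honda} to recover the
smooth classification for $p$ prime and $1<q,q'<p-1$, and our proof can be substituted
in that deduction.

For odd prime $p$, the shortest earlier route that we know is due to Gadgil
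\cite{Gadgil}. He trivializes the tangent bundle of the lens space, lifts the
trivialization to $S^3$, compares its homotopy class with that of the left-invariant
framing, and computes the resulting residue modulo $p$. For this to be an invariant,
one has to know that orientation preserving diffeomorphisms of $S^3$ preserve the class
of the left-invariant framing. This is a consequence of Cerf's theorem or of the
signature theorem, compare \cite{KM}. In our proof the corresponding step is Lemma
\ref{log}, which consists of taking a logarithm. Another route goes through Gompf's
invariant $\theta$ \cite{Gompf}, which is defined by means of almost complex
4-manifolds. A computation with continued fractions shows that for the standard
structure it equals $-(q+q^*+2)/p$ modulo $\mathbb{Z}$, where $qq^*\equiv1$, see
\cite[Section 6]{BO}. This also yields the congruence of Theorem \ref{main}. The same
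congruence occurs in \cite{JRW} as a necessary condition for two Dedekind sums to be
equal.

Neither of our two congruences is new by itself. The one for the product underlies the
homotopy classification of lens spaces, see \cite{Whitehead}, \cite{Olum} and
\cite[\S29]{Cohen}. The one for the sum expresses the invariance of the Euler class of
the contact structure, a class that is also recorded in \cite{Saglam}. Closest in
spirit is the work of Abreu, Macarini and Moreira \cite[Section 1 and Appendix]{AMM}.
Following a suggestion of their referee, they identify the Chern classes of standard
contact lens spaces of any dimension with elementary symmetric functions of the
weights. They also show that, for $p$ prime, these classes and the diffeomorphism type
together determine the contact structure. The point of this note is that in dimension
three the two congruences already give Theorem \ref{main}, and that each of them can be
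proved in a few lines without characteristic classes.

\section{Equivariant maps on $S^3$: the general scheme}
We begin with functions.

\begin{lem}\label{log}
Let $h:S^3\to\mathbb{C}\setminus\{0\}$ be continuous and suppose that
$h\circ\sigma=\zeta^mh$ for an integer $m$. Then $m\equiv0$.
\end{lem}
\begin{proof}
As $S^3$ is simply connected, $h=e^{\ell}$ for a continuous function $\ell$. The
continuous function $\ell\circ\sigma-\ell$ takes its values among the logarithms of
$\zeta^m$, so it is a constant $c$. Then $pc=\ell\circ\sigma^p-\ell=0$, and therefore
$\zeta^m=e^c=1$.
\end{proof}

Next we consider smooth maps $F:S^3\to\mathbb{C}^2\setminus\{0\}$. We write $\deg F$
for the degree of $F/|F|:S^3\to S^3$, and we say that $F$ \emph{has weights} $(a,b)$ if
$$F\circ\sigma=\sigma_{a,b}\circ F.$$
We use two textbook facts about a compact oriented 4-manifold $X$ with boundary, see
\cite{Hirsch}.
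\begin{enumerate}[label=\textrm{(D\arabic*)}]
\item\label{transv} A smooth section of a vector bundle over $X$ without zeros on
$\partial X$ can be made transverse to the zero section by a perturbation supported
away from $\partial X$.
\item\label{count} If $H:X\to\mathbb{C}^2$ is smooth, has no zeros on $\partial X$ and
has $0$ as a regular value, then the degree of $H/|H|:\partial X\to S^3$ is the number
of zeros of $H$, each counted with the sign of its Jacobian.
\end{enumerate}

\begin{lem}\label{degree}
If $F,G:S^3\to\mathbb{C}^2\setminus\{0\}$ have the same weights $(a,b)$, then
$\deg F\equiv\deg G$.
\end{lem}
\begin{proof}
The maps $H:[0,1]\times S^3\to\mathbb{C}^2$ that satisfy
$H(t,\sigma z)=\sigma_{a,b}H(t,z)$ are the sections of the vector bundle
$$\left([0,1]\times S^3\times\mathbb{C}^2\right)/
\langle{\rm id}\times\sigma\times\sigma_{a,b}\rangle\longrightarrow[0,1]\times L(p,q).$$
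One such map is $(1-t)F+tG$. By \ref{transv} there is another one, $H$, with the same
boundary values and with $0$ as a regular value. By \ref{count}, the signed number of
zeros of $H$ is $\deg G-\deg F$. These zeros fall into $\mathbb{Z}_p$-orbits of $p$
points each. The sign is constant on an orbit, because $\sigma$ and $\sigma_{a,b}$
preserve orientation. Hence $p$ divides $\deg G-\deg F$.
\end{proof}

\section{Computations: the product and the sum of the weights}

\begin{prop}\label{product}
If $F:S^3\to\mathbb{C}^2\setminus\{0\}$ has weights $(a,b)$, then $ab\equiv q\deg F$.
\end{prop}
\begin{proof}
We may assume that $a,b>0$, and we choose $v>0$ with $vq\equiv1$. The map
$$G(z_1,z_2)=(z_1^{a},z_2^{bv})$$
has weights $(a,b)$. For small $\varepsilon>0$, the holomorphic map
$G-(\varepsilon,\varepsilon)$ has the same degree on $S^3$ as $G$, and it has exactly
$abv$ zeros in the unit ball, all with positive Jacobian. So $\deg G=abv$ by
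\ref{count}. Lemma \ref{degree} gives $\deg F\equiv abv$, and we multiply by $q$.
\end{proof}

\begin{prop}\label{sum}
If a diffeomorphism $F:S^3\to S^3$ has weights $(a,b)$ and preserves $\xi_0$, then
$a+b\equiv\pm(1+q)$.
\end{prop}
\begin{proof}
Every real linear map of $\mathbb{C}$ has a unique expression
$w\mapsto hw+g\overline{w}$, and its determinant is $|h|^2-|g|^2$. Since $dF$
preserves $\xi_0$, there are thus smooth functions $h,g:S^3\to\mathbb{C}$ with
$$dF_z[w\,s(z)]=\left(h(z)w+g(z)\overline{w}\right)s(F(z)),\qquad w\in\mathbb{C}.$$
The determinant $|h|^2-|g|^2$ never vanishes, so it has constant sign. Hence at least
one of the functions $h$ and $g$ has no zeros.

From (\ref{s}) and (\ref{sigma}) we read off
$$\sigma s(z)=\zeta^{1+q}s(\sigma z),\qquad
\sigma_{a,b}\,s(z)=\zeta^{a+b}s(\sigma_{a,b}z).$$
Differentiating $F\circ\sigma=\sigma_{a,b}\circ F$ gives
$dF_{\sigma z}\circ\sigma=\sigma_{a,b}\circ dF_z$. We apply both sides to $w\,s(z)$
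and compare the coefficients of $s(F(\sigma z))=s(\sigma_{a,b}F(z))$. This gives
$$h(\sigma z)\,\zeta^{1+q}w+g(\sigma z)\,\zeta^{-1-q}\,\overline{w}
=\zeta^{a+b}\left(h(z)w+g(z)\overline{w}\right)$$
for all $w\in\mathbb{C}$, that is,
$$h\circ\sigma=\zeta^{a+b-(1+q)}h,\qquad g\circ\sigma=\zeta^{a+b+(1+q)}g.$$
Now we apply Lemma \ref{log} to whichever of $h$ and $g$ has no zeros.
\end{proof}

\section{An application to lens spaces}

\begin{proof}[Proof of Theorem \ref{main}]
A contactomorphism $L(p,q)\to L(p,q')$ lifts to a diffeomorphism $F:S^3\to S^3$ of the
universal covers with $F^*\alpha_0=f\alpha_0$, where $f$ has no zeros. Thus $F$
preserves $\xi_0$. Moreover $F^*(\alpha_0\wedge d\alpha_0)=f^2\alpha_0\wedge d\alpha_0$,
so $F$ preserves orientation and $\deg F=1$.

The map $F\circ\sigma\circ F^{-1}$ is a deck transformation of $S^3\to L(p,q')$, so it
equals $(\sigma_{1,q'})^k=\sigma_{k,kq'}$ for some integer $k$. In other words, $F$
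has weights $(k,kq')$. Propositions \ref{product} and \ref{sum} give
$$k^2q'\equiv q\qquad\text{and}\qquad k(1+q')\equiv\pm(1+q).$$
Therefore $q'(1+q)^2\equiv k^2q'(1+q')^2\equiv q(1+q')^2$, and so
$$(q-q')(qq'-1)=q'(1+q)^2-q(1+q')^2\equiv0.$$
If $p$ is prime, it divides one of the two factors, which means that
$q\equiv(q')^{\pm1}$.
\end{proof}

\begin{rmk}
(1) For $p$ prime the condition is also sufficient. If $q\equiv q'$ the two spaces
coincide, and if $qq'\equiv1$ the map $(z_1,z_2)\mapsto(z_2,z_1)$ descends to a
contactomorphism.

(2) For composite $p$, the congruence of Theorem \ref{main} is in general weaker than
$q\equiv(q')^{\pm1}$. An example is $p=35$, $q=2$, $q'=32$.
\end{rmk}

\end{document}
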